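\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\a{\alpha}
\def\g{\gamma}
\def\l{\lambda}
\def\e{\epsilon}
\def\C{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\bQ{\mathbf{Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}

\title{\bf Pure Spinor Integration on a Single Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the collating formula to one holomorphic contour integral. On a cone with a toric degeneration, the collated form of any top-degree holomorphic \v Cech cocycle integrates, for every partition of unity, to a period over a single torus. The overlaps that contribute are the simplices of a triangulated polytope. For ten-dimensional pure spinors the torus is a product of circles in the usual $U(5)$ coordinates, and eleven overlaps suffice. The resulting zero-mode measure is defined for integrands with poles of any order. It is Lorentz invariant and supersymmetric on all BRST-closed integrands, and it reproduces the non-minimal integral. Its BRST anomaly is a single residue, so exact states decouple on a subspace of codimension one, which is optimal. The construction extends to pure spinors in every even dimension, to all Grassmannians, and to the singular cone of eleven-dimensional pure spinors.
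\end{abstract}

\section{Introduction}

The computation of a pure spinor amplitude ends with an integral over the zero modes of the fermions $\theta^\a$ and of the commuting spinor $\l^\a$, which obeys $\l\g^m\l=0$ \cite{B04}. The pure spinor cone carries a holomorphic top form $\Omega$ \cite{Nek}. To integrate this form one needs a contour of real dimension eleven.

Grassi and Sommovigo \cite{GS} noted that no such contour was known, and proposed to do without one. Following Becchi and Imbimbo \cite{BI}, they glued the flat measures of the sixteen patches $\l^\a\neq0$ with the Collating Formula \cite{BT}. Their measure is not holomorphic, and its integral depends on the partition of unity. Its application to amplitudes was left open.

Other prescriptions have different limitations. With the picture-changing operators of \cite{B04}, a fixed choice of constant spinors can break Lorentz invariance and the decoupling of exact states, and one has to average over that choice \cite{HS,BHS}. It was suggested in \cite{BHS} that a prescription using all the patches should avoid the average. The work closest to ours is that of Bedoya and Gomez \cite{BG}. They obtained an invariant tree-level prescription by inserting eleven factors $C^I\theta/C^I\l$ and integrating over $|C^I\l|=\e^I$. The forms $C^I\l$ must have no common zero away from the tip, so their contour is defined implicitly, as the inverse image of a torus under a map of degree twelve. They also showed that the eleven $U(5)$ coordinates are not an admissible choice. Picture-changing prescriptions have recently been extended to $AdS_5\times S^5$, again at genus zero \cite{AFHMZ}.

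In loops the integrand has poles, because the $b$ ghost is a \v Cech cochain \cite{BN}. The non-minimal formalism \cite{B05,BN} treats them with a real integral in 22 dimensions. BRST invariance is then secured by bounding the singularities at the tip, or by smearing the $b$ ghost.

Here we show that the collating formula itself determines a contour. In ten dimensions the answer is as follows. Take indices modulo 5 and split the usual coordinates $u_{ab}$ into $x_i=u_{i-1,i+1}$ and $y_i=u_{i+2,i+3}$. Up to signs, the sixteen components of a pure spinor are
\begin{equation}\label{chart}
(\l^+,\l^{x_i},\l^{y_i},\l^{p_i})=\l^+(1,x_i,y_i,p_i),\qquad
p_i=x_ix_{i+1}+x_{i+3}y_{i+3}-y_{i+2}y_{i+4}.
\end{equation}
The contour and the form are
\begin{equation}\label{torus10}
T:\ \ |\l^+|=|x_i|=1,\quad |y_i|=\tfrac12,\qquad\qquad
\Omega=(\l^+)^7d\l^+\,d^5x\,d^5y .
\end{equation}
Put $\eta_\a=\theta^\a/\l^\a$, with no sum. A polynomial integrand is integrated by
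\begin{gather}
\langle F\rangle=\frac1{(2\pi i)^{11}}\oint_T\Omega\int d^{16}\theta\;Y F,\label{measure10}\\
Y=\eta_+\Big[\eta_{p_1}\cdots\eta_{p_5}+\sum_{i=1}^5\eta_{x_i}(\eta_{p_i}-\eta_{x_{i+2}})\,
\eta_{p_{i+1}}\eta_{p_{i+2}}\eta_{p_{i+4}}\Big]\eta_{y_1}\cdots\eta_{y_5}.\label{Y10}
\end{gather}
No partition of unity, conjugate variable, regulator or average appears. The same torus and the same eleven terms integrate cochains with poles of any order, and we obtain the exact Ward identities for all of them.

The proof applies to a large class of cones. It uses toric degenerations, a standard tool \cite{Stu,AB,FFL}. When the variety is itself toric, related descriptions of top \v Cech classes are known from the theory of toric residues \cite{Cox,CCD,Sop}, and our normalization by a logarithmic Jacobian follows \cite{Cox}. In our formula the cocycle and the torus both lie on the original, non-toric variety.

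In sec.~2 we construct the contour. In sec.~3 we prove that it computes the collated integral. In sec.~4 we add the fermions and derive the Ward identities. In sec.~5 we work out the examples and compare with the non-minimal formalism.

\section{Contours on Constrained Spaces}

Let $\cP\subset\C^N$ be an irreducible normal algebraic cone of dimension $n+1\ge2$, with coordinates $\l^\a$ and coordinate ring $R$. We assume that its projectivization $X$ is smooth or has rational singularities. A form is called regular on an open set if it is algebraic and has no poles at the smooth points of that set.

Choose homogeneous generators $f_a$ of $R$, of degrees $e_a\geq1$, labelled by a finite ordered set $A$. They define affine patches $\cU_a=\{f_a\neq0\}$ of $X$ and of $\cP\setminus0$. Except in sec.~\ref{sec11}, the $f_a$ will be the coordinates, up to signs.

Given integers $\nu_a$ and $\e\ne0$, the functions $z_a=\e^{\nu_a}f_a$ identify $\cP$ with a subvariety $\cP_\e\subset\C^A$. Let $\cX\subset\C^A\times\C$ be the closure of this family and $\cP_0$ its fibre at $\e=0$. Let $m_a\in\mathbb Z^{n+1}$ be vectors that generate the lattice and have first components $e_a$. We set
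\begin{equation}
O=\{(t^{m_a})_{a\in A}:\ t\in(\C^*)^{n+1}\},\qquad
\Delta=\text{convex hull of the }m_a/e_a .
\end{equation}
The polytope $\Delta$ has dimension $n$, and volumes are normalized so that the unit simplex has volume one. We call these data a \emph{toric degeneration} if
\begin{itemize}
\item[(i)] $\cP_0$ is the closure of $O$, as a set;
\item[(ii)] along $O$, the space $\cX$ is smooth and $d\e\neq0$;
\item[(iii)] $\Vol\Delta=\deg X$.
\end{itemize}

Choose Laurent monomials $\tau_0,\dots,\tau_n$ in the $z_a$ that restrict to $t_0,\dots,t_n$ on $O$. By (ii), the functions $(\tau,\e)$ identify a neighbourhood $\mathcal N\subset\cX$ of the torus $T_0=\{|t_j|=1\}\subset O$ with a product of annuli and a disc. For small $\e>0$ our contour is
\begin{equation}
T=\{|\tau_0|=\dots=|\tau_n|=1\}\cap\mathcal N\cap\cP_\e ,
\end{equation}
oriented by $d\arg\tau_0\wedge\dots\wedge d\arg\tau_n$. Viewed in $\cP$, it lies in the intersection of all the patches.

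The following lemma supplies the degenerations we need.

\begin{lemma}\label{lemdeg}
(a) Suppose that all $e_a=1$. Suppose that there are a Laurent polynomial map $t\mapsto\l(t)\in\cP$ and a vector $w\in\mathbb Z^{n+1}$ with
\begin{equation}\label{leading}
f_a\big(\l(\e^{w_0}t_0,\dots,\e^{w_n}t_n)\big)=\e^{w\cdot m_a}\big(t^{m_a}+O(\e)\big).
\end{equation}
Then (iii) implies (i) and (ii), with $\nu_a=-w\cdot m_a$, and one may take $T=\{|t_j|=\e^{w_j}\}$.

(b) Suppose that $R$ has an increasing $\mathbb N$-filtration by graded subspaces whose associated graded ring is the ring of a finitely generated subsemigroup of a lattice, with monomials homogeneous for both gradings. Then $\cP$ has a toric degeneration.
\end{lemma}

\begin{proof}
(a) The variety $\cX$ is irreducible and dominates the $\e$-line, so the family is flat. Hence $\cP_0$ has pure dimension $n+1$, and the degrees of its components, counted with multiplicity, add up to $\deg X$. By (\ref{leading}) the map $(t,\e)\mapsto(z,\e)$ extends to $\e=0$, where its image is $O$. The closure of $O$ has degree $\Vol\Delta$ \cite[Ch.~4]{Stu}. By (iii) it is the only component, and its multiplicity is one. This gives (i).

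The same map is an immersion along $\e=0$. It therefore gives a smooth analytic branch of $\cX$, with $d\e\ne0$, through every point of $O$. A second branch through that point would meet $\e=0$ in dimension $n+1$, hence in an open subset of $O$, and the multiplicity would be at least two. This gives (ii). Since $\tau_j=t_j+O(\e)$ in the rescaled chart, the two descriptions of $T$ are homotopic in $\mathcal N\cap\cP_\e$.

(b) Let the $f_a$ be lifts of monomial generators $t^{m_a}$, and let $\nu_a$ be their filtration degrees. Then $\cX$ is the spectrum of the Rees algebra. It is flat over the $\e$-line, and its central fibre is the reduced closure of $O$. This gives (i) and (ii). The two graded rings have the same Hilbert function, whose leading coefficient gives (iii).
\end{proof}

Finally we select the overlaps. Triangulate $\Delta$ with vertices among the $m_a/e_a$. To each maximal simplex $C=(a_0<\dots<a_n)$ we attach the sign
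\begin{equation}
s_C=\operatorname{sign}\det(m_{a_0},\dots,m_{a_n}).
\end{equation}
The chain $\sum_Cs_C[C]$ is the oriented polytope, so its boundary contains only faces that lie in facets of $\Delta$. For a \v Cech $n$-cochain $\Psi$ of regular $(n+1)$-forms on the cone we define
\begin{equation}\label{Res}
\Res\Psi=\frac1{(2\pi i)^{n+1}}\oint_T\ \sum_Cs_C\,\Psi_C .
\end{equation}

\section{Collating Formula on a Torus}

Let $\psi$ be a \v Cech $n$-cocycle of regular $n$-forms on $X$, and let $\rho_a$ be a smooth partition of unity subordinate to the patches. Since $d\psi=0$ and $\delta\psi=0$, the collating formula \cite{BT,GS} has only one term. Up to a conventional sign it is the $(n,n)$-form
\begin{equation}\label{collated}
\widehat\psi=\sum_{a_0,\dots,a_n}\rho_{a_0}\,\bar\partial\rho_{a_1}\wedge\dots\wedge\bar\partial\rho_{a_n}\wedge\psi_{a_0\dots a_n},
\end{equation}
where $\psi$ is extended antisymmetrically in its indices. If $X$ has rational singularities, regular top forms pull back to regular forms on a resolution, and we integrate there. We write $\psi=\iota_E\Psi$, where $E=\l^\a\partial/\partial\l^\a$. This determines a scale-invariant cocycle $\Psi$ of $(n+1)$-forms on the cone.

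\begin{theorem}\label{thmtorus}
Let $\cP$ have a toric degeneration. For every such cocycle, every partition of unity and every triangulation,
\begin{equation}\label{main}
\frac{(-1)^{n(n-1)/2}}{(2\pi i)^n}\int_X\widehat\psi\;=\;\Res\Psi .
\end{equation}
Conversely, for a chart satisfying (\ref{leading}), formula (\ref{main}) with $T=\{|t_j|=\e^{w_j}\}$ and small $\e$ can hold for all cocycles only if $\Vol\Delta=\deg X$.
\end{theorem}

Thus one comparison of integers decides whether a coordinate torus computes the global integral. The main step of the proof is to show that the facets of $\Delta$ produce no boundary terms.

\begin{lemma}\label{lemcauchy}
$\Res\delta\Phi=0$ for every $(n-1)$-cochain $\Phi$ of regular $(n+1)$-forms.
\end{lemma}

\begin{proof}
Interior faces cancel in $\sum_Cs_C(\delta\Phi)_C$. It remains to show that $\oint_T\Phi_B=0$ when $C=B\cup\{c\}$ and $B$ lies in a facet. Consider
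\[
\pi=(z_a)_{a\in C}:\C^A\to\C^{n+1},\qquad
D=\{\tfrac12<|z_b|<2\ \ (b\in B),\quad |z_c|<2\}.
\]
Expand $m_a=\sum_{b\in B}q_{ab}m_b+q_{ac}m_c$. Because $B$ spans a facet, $q_{ac}\ge0$ for every $a$. On $O$ we have
\begin{equation}\label{moduli}
|z_a|=|z_c|^{q_{ac}}\prod_{b\in B}|z_b|^{q_{ab}} .
\end{equation}
By (i) and continuity this holds on $\cP_0\cap\pi^{-1}(\overline D)$. On that set all $|z_a|$ are therefore bounded by some $M\geq2$.

Since $\cX$ is closed, for small $\e$ the fibre $\cP_\e$ misses the compact set $\pi^{-1}(\overline D)\cap\{\max_a|z_a|=M+1\}$. It follows that
\[
V=\cP_\e\cap\pi^{-1}(D)\cap\{\max_a|z_a|<M+1\}
\]
is proper over $D$. The fibres are compact analytic subsets of $\C^A$, so they are finite. The form $\Phi_B$ is regular on $V$, because no $z_b$ with $b\in B$ vanishes there. Its sum over the sheets, $\pi_*\Phi_B$, is holomorphic away from the image of the singular locus \cite[Ch.~5]{GH}. By normality this image has codimension at least two, so $\pi_*\Phi_B$ is holomorphic on all of $D$.

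Let $S\subset D$ be the unit torus. By (\ref{moduli}) its inverse image in $\cP_0$ is $T_0$. By compactness, $T'=V\cap\pi^{-1}(S)$ lies in $\mathcal N$ for small $\e$. There its equations read $m_a\cdot\log|\tau|=O(\e)$ for $a\in C$, and they determine $\log|\tau|$ uniquely as a small function of $\arg\tau$. So $T'$ is a single torus, homotopic to $T$, and it is an unramified cover of $S$. Hence
\[
\oint_T\Phi_B=\pm\oint_S\pi_*\Phi_B=0
\]
by Cauchy's theorem in $z_c$. The bound on $\e$ depends only on the finitely many faces, and not on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
The right side of (\ref{main}) vanishes on coboundaries by Lemma~\ref{lemcauchy}. So does the left side. Indeed, if we apply (\ref{collated}) in degree $n-1$ as well, then $\sum_a\rho_a=1$ gives $\widehat{\delta\phi}=\bar\partial\widehat\phi=d\widehat\phi$. Both sides are therefore linear functionals on $H^n(X,\omega_X)$, where $\omega_X$ is the sheaf of regular top forms. This space is one-dimensional, being dual to $\operatorname{Hom}(\omega_X,\omega_X)=\C$ \cite[III.7]{Har}. It suffices to find one cocycle on which the two sides agree and do not vanish.

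Take
\begin{equation}\label{L}
L_{a_0\dots a_n}=\ell_{a_0}\wedge\dots\wedge\ell_{a_n},\qquad \ell_a=\frac{df_a}{e_af_a}.
\end{equation}
Since $\iota_E\ell_a=1$, the coboundary $\delta L$ is the contraction with $E$ of a holomorphic $(n+2)$-form, which is zero. On $T$ we have $z_a=\tau^{m_a}(1+O(\e))$, so $\ell_a$ differs from $(m_a/e_a)\cdot d\log\tau$ by an exact form. Therefore
\begin{equation}\label{ResL}
\Res L=\sum_C\big|\det(m_a/e_a)_{a\in C}\big|=\Vol\Delta .
\end{equation}

On the other side, $\iota_EL=\bigwedge_{j=1}^n(\ell_{a_j}-\ell_{a_0})$. In (\ref{collated}) the terms containing $\ell_{a_0}$ drop out, because $\sum_a\bar\partial\rho_a=0$. What remains is
\[
\widehat{\iota_EL}=(-1)^{n(n-1)/2}(d\beta)^n,\qquad \beta=\sum_a\rho_a\ell_a .
\]
The form $\beta-\partial\log|\l|^2$ descends to $X$. Hence $d\beta$ is cohomologous to $-\partial\bar\partial\log|\l|^2$, which represents $2\pi i$ times the hyperplane class. The left side of (\ref{main}) is thus $\deg X$, and (iii) completes the proof.

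These two evaluations need only (\ref{leading}) when $T$ is a coordinate torus. This proves the converse.
\end{proof}

\section{(BRST) Collating Formula}

We now assume that $\cP$ also has a regular top form $\Omega$, of scaling degree $\kappa$, with no zeros at smooth points. We add fermions $\theta^\a$. Once the space-time zero mode has imposed momentum conservation, the BRST charge acts on the remaining zero modes as $Q=\l^\a\partial/\partial\theta^\a$.

As in \cite{BN}, an integrand is a sum $F=\sum_kF_k$ of \v Cech $k$-cochains. The component $F_{a_0\dots a_k}$ may be any polynomial in $\theta$, $\l$ and $1/f_{a_0},\dots,1/f_{a_k}$. The total BRST operator on $k$-cochains is
\begin{equation}
\bQ=\delta+(-1)^kQ .
\end{equation}
The ghost number is the \v Cech degree plus the degree in $\l$. A polynomial in $\l$ and $\theta$ is regarded as a $0$-cochain.

Represent each $f_a$ by a polynomial and put $\eta_a=\theta^\a\partial_\a f_a/(e_af_a)$, so that $Q\eta_a=1$. For $a_0<\dots<a_k$ define
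\begin{equation}\label{H}
(HF)_{a_0\dots a_k}=\sum_{j=0}^kh_{jk}\,\eta_{a_0}\cdots\eta_{a_j}F_{a_j\dots a_k},\qquad
h_{jk}=(-1)^{(j+1)k+j(j-1)/2}.
\end{equation}
Up to sign conventions, this is the cup product with the cochain $\xi$ of \cite{BN}. It satisfies
\begin{equation}\label{homotopy}
\bQ H+H\bQ=1 .
\end{equation}
To see this, expand the left side acting on $F$. The terms containing $QF$ cancel for any choice of the $h_{jk}$. The others omit an index before the shared index $a_j$, omit an index after it, or have the form $\eta_{a_0}\cdots\eta_{a_{j-1}}F_{a_j\dots a_k}$. These three types cancel in pairs because, respectively,
\[
h_{jk}=-(-1)^kh_{j-1,k-1},\qquad h_{jk}=-(-1)^jh_{j,k-1},\qquad h_{jk}=-(-1)^{j+k}h_{j-1,k}.
\]
Only the term of the third type with $j=0$ survives, and its coefficient is $(-1)^kh_{0k}=1$.

We define the anomaly and the measure by
\begin{equation}\label{defmeasure}
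\cA(G)=(-1)^{n(n-1)/2}\Res\Big(\Omega\int d^N\theta\;G_n\Big),\qquad
\langle F\rangle=\cA(HF).
\end{equation}
Both are finite for all cochains, since $T$ is compact and avoids the poles. Rotating $T$ by a phase shows that $\langle F\rangle$ selects ghost number $n+1-\kappa$. For polynomial $F$ the definition becomes
\begin{equation}\label{poly}
\langle F\rangle=\frac1{(2\pi i)^{n+1}}\oint_T\Omega\int d^N\theta\;YF,\qquad
Y=\sum_Cs_C\,\eta_{a_0}\cdots\eta_{a_n}.
\end{equation}

To fix the normalization, define $W$, of degree $N-n-1$ in $\theta$, by
\begin{equation}\label{W}
\Omega\int d^N\theta\;\theta^{\a_0}\cdots\theta^{\a_n}\,W=d\l^{\a_0}\wedge\dots\wedge d\l^{\a_n}.
\end{equation}
In ten dimensions this is the relation that defines $\Omega$ in \cite{B04}.

\begin{theorem}\label{thmward}
The following statements hold with no restriction on the order of the poles.
\begin{itemize}
\item[(a)] $\langle\bQ G\rangle=\cA(G)$ for every cochain $G$.
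\item[(b)] If $\bQ F=0$, then $\langle F\rangle$ is invariant under supersymmetry, which acts on $k$-cochains by $(-1)^k\partial/\partial\theta^\a$. It is also invariant under every traceless linear generator that acts equally on $\l$ and $\theta$ and preserves $\cP$ and $\Omega$.
\item[(c)] If $\bQ F=0$ and $\int d^N\theta\,F_{n+1}=0$, then $\psi=\iota_E\Omega\int d^N\theta\,(HF)_n$ is a cocycle, and $\langle F\rangle=(2\pi i)^{-n}\int_X\widehat\psi$ for every partition of unity.
\item[(d)] $W$ is a $Q$-closed polynomial, and $\langle W\rangle=\deg X$.
\item[(e)] The space $\ker\cA$ has codimension one, is stable under $\bQ$, and contains all closed cochains. No linear functional is non-zero on $W$ and vanishes on $\bQ G$ for all $G$ in a larger space.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lemcauchy} and $\int d^N\theta\,Q(\cdots)=0$ give $\cA\circ\bQ=0$. Applying $\cA$ to (\ref{homotopy}) proves (a).

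For (b), write $F=\bQ G$ with $G=HF$. Each of the generators $v$ commutes or anticommutes with $\bQ$, so $\langle vF\rangle=\pm\cA(vG)$. For supersymmetry the Berezin integral vanishes. For a linear generator the Berezin measure is invariant, and the integrand on $T$ is the Lie derivative of a holomorphic top form. This is exact near $T$, so it integrates to zero.

For (c), the Berezin integral of the $(n+1)$-component of $\bQ HF=F$ gives $\delta\psi=0$. Now apply Theorem \ref{thmtorus}.

For (d), the coefficients of $W$ are regular at smooth points, so they are polynomials by normality. At a smooth point, (\ref{W}) says that $W$ is proportional to $\prod_i(n_i\cdot\theta)$, where the $n_i$ form a basis of the conormal space. The Euler vector is tangent to the cone, so $Q(n_i\cdot\theta)=n_i\cdot\l=0$ and $QW=0$. Equation (\ref{W}) also gives $\Omega\int d^N\theta\,\eta_{a_0}\cdots\eta_{a_n}W=L_{a_0\dots a_n}$. Then (\ref{ResL}) and (iii) give $\langle W\rangle=\deg X$.

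For (e), $\cA(HW)=\deg X\neq0$, so $\ker\cA$ has codimension one. It contains all exact cochains, and by (\ref{homotopy}) all closed cochains are exact. The only larger space is the whole complex, which contains the primitive $HW$ of $W$.
\end{proof}

It is well known that some restriction on $G$ is needed, because $\xi$ makes the cohomology trivial \cite{B05,BN}. The usual sufficient conditions are a bound on the poles, or the absence of a $\theta^{16}$ term. Part (a) replaces them by one condition that is necessary and sufficient. Part (b) shows that Lorentz invariance and supersymmetry need no such condition.

\section{Examples}

\subsection{Pure Spinors in Ten Dimensions}

Here $N=16$, $n=10$, $\kappa=8$ and $\deg X=12$ \cite{Nek,BNchar}. The Pfaffian that omits the index $a$ is
\[
u_{a+1,a+2}u_{a+3,a+4}-u_{a+1,a+3}u_{a+2,a+4}+u_{a+1,a+4}u_{a+2,a+3}=-p_{a+2},
\]
which gives (\ref{chart}). We apply Lemma \ref{lemdeg}(a) with $t=(\l^+,x,y)$, with weight one for each $y_i$ and weight zero for the other variables. The leading monomial of $p_i$ is $x_ix_{i+1}$.

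Each $y_i$ occurs in only one leading monomial. So $\Delta$ is a fivefold pyramid, with apexes $y_i$, over
\[
\Pi=\operatorname{conv}\{0,\ \mathbf e_i,\ \mathbf e_i+\mathbf e_{i+1}\}\subset\mathbb R^5 .
\]
These vertices carry the labels $+$, $x_i$ and $p_i$.

Within the positive orthant, $\Pi$ is stable under decreasing any coordinate $q_i$. Its facets away from the origin are therefore $c\cdot q=1$, where $c$ is a maximal vertex of $\{c_i\ge0,\ c_i+c_{i+1}\le1\}$. A vertex with no zero entry saturates all five sums, so $c_i=\frac12$. If one entry is zero, the cycle of inequalities opens into a path, and all entries are $0$ or $1$. This leaves two kinds of facets.
\begin{itemize}
\item The facet $\sum_iq_i=2$ is the simplex with vertices $p_1,\dots,p_5$.
\item The facet $q_i+q_{i+2}=1$ is a double pyramid, with apexes $p_{i+2}$ and $p_{i+4}$, over the parallelogram with diagonals $(x_i,p_{i+1})$ and $(x_{i+2},p_i)$.
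\end{itemize}
Each parallelogram lies in only one of these facets, and we cut it along its first diagonal. Taking cones from the origin then triangulates $\Pi$. The simplices, with the origin omitted, and their determinants are
\begin{equation}\label{simplices}
\begin{array}{lcc}
\text{ordered vertices}&\text{determinant}&\text{number}\\[2pt]
(p_1,p_2,p_3,p_4,p_5)&2&1\\
(x_i,p_i,p_{i+1},p_{i+2},p_{i+4})&1&5\\
(x_i,x_{i+2},p_{i+1},p_{i+2},p_{i+4})&-1&5
\end{array}
\end{equation}
The volume is $2+5+5=12$, so (iii) holds and both theorems apply. The table gives (\ref{Y10}). For $|x_i|=1$ and $|y_i|=\e\le\frac12$ we have $|p_i|\ge1-\e-\e^2>0$. We may therefore increase $\e$ to $\frac12$ without crossing a pole, and we obtain (\ref{torus10}).

The polynomial $W$ is a Lorentz scalar of type $\l^3\theta^5$. It is therefore a multiple of the unique such scalar, $(\l\g^m\theta)(\l\g^n\theta)(\l\g^p\theta)(\theta\g_{mnp}\theta)$, which spans the polynomial cohomology at ghost number three \cite{B04}. Exact polynomials decouple by Theorem \ref{thmward}(a). On closed polynomials, (\ref{measure10}) is thus the standard tree-level measure, with $\langle W\rangle=12$. The degree appears in the same role in \cite{BG}.

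Every integral over $T$ is a finite algebraic operation. One takes a Taylor coefficient in $y$, and then a coefficient of a Laurent polynomial in $x$ and $\l^+$. For polynomial integrands the poles in $y$ are simple. Let $F$ be cubic in $\l$, and let $F[\mu]$ be the coefficient of the monomial $\mu(x)$ in $F$ at $\l^+=1$, $y=0$. Write $\Theta=\theta^{y_1}\cdots\theta^{y_5}$ and $\Theta_i=\theta^{p_{i+1}}\theta^{p_{i+2}}\theta^{p_{i+4}}\Theta$. Then
\begin{multline}
\langle F\rangle=\int d^{16}\theta\;\theta^+\Big\{\theta^{p_1}\cdots\theta^{p_5}\,\Theta\,F[x_1x_2x_3x_4x_5]\\
+\sum_{i=1}^5\theta^{x_i}\Big(\theta^{p_i}\,\Theta_i\,F[x_i^2x_{i+1}x_{i+2}]-\theta^{x_{i+2}}\,\Theta_i\,F[x_ix_{i+2}^2]\Big)\Big\}.
\end{multline}
The zero-mode integral of a closed polynomial is a signed sum of eleven of its coefficients.

\subsection{Non-minimal Integrands}

We now show that the same torus computes non-minimal integrals. With $r=d\bar\l$, put
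\begin{equation}
\sigma_\a=\frac{\bar\l_\a}{\l\bar\l},\qquad
\bar\partial\sigma_\a=\frac{r_\a}{\l\bar\l}-\frac{\bar\l_\a\,(\l r)}{(\l\bar\l)^2}.
\end{equation}
Let $\cB$ be the algebra generated by $\l,\theta,\sigma,\bar\partial\sigma$, with the non-minimal BRST operator $\bQ=\bar\partial+Q$. We write the forms to the left of the $\theta$'s, with which they anticommute. The coefficient functions of the $b$ ghost \cite{B05,BN} are $\sigma_{[\a}\bar\partial\sigma_\beta\cdots\bar\partial\sigma_{\gamma]}$, so $\cB$ contains products of any number of them. The non-minimal integral is
\begin{equation}
I(F)=\int_{\cP}\Big(\int d^{16}\theta\;e^{-\l\bar\l-r\theta}F\Big)\wedge\Omega .
\end{equation}

Geometrically, $\cB$ consists of the regular forms, taken at fixed $\l$ and with coefficients depending on $\theta$, on the affine variety
\[
J=\{(\l,\sigma):\ \l\g^m\l=\sigma\g^m\sigma=0,\quad\l\sigma=1\}.
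\]
The projection $J\to\cP\setminus0$ has fibre $\C^{10}$ and is trivial on each patch. (Replacing a variety by such an affine bundle is Jouanolou's device \cite{Jou}.) It follows that $\cB$ contains no forms of degree greater than ten. Moreover, the fibrewise de Rham complex resolves the functions on the base, and $J$ is affine. So the $\bar\partial$-cohomology of $\cB$, at $\theta=0$ and degree $j$ in $\l$, is $H^\bullet(X,\mathcal O(j))$.

We turn $F\in\cB$ into a cochain by interpolating between patches, in the spirit of \cite{BI,GS}. On the simplex $(a_0,\dots,a_k)$ with barycentric coordinates $b_j$, set
\begin{equation}\label{simplexmap}
\zeta_\a=\sum_j\frac{b_j\,\delta_\a^{a_j}}{\l^{a_j}},\qquad
\sigma=\zeta-\tfrac14(\zeta\g^m\zeta)\,\g_m\l .
\end{equation}
A projection of this form is used in \cite{BN}. From $\l\zeta=1$, $(\zeta\g^m\zeta)\g_m\zeta=0$ and $\l\g^m\g^n\g^p\l=0$ one finds that $(\l,\sigma)\in J$. Let $\check F_{a_0\dots a_k}$ be the integral over the simplex of the pullback of the $k$-form part of $F$. This is the integral of a polynomial in the $b_j$. By Stokes' theorem, the map $F\mapsto\check F$ commutes with $\bQ$.

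\begin{theorem}
For every $F\in\cB$ of ghost number three, $I(F)$ converges absolutely. If $\bQ F=0$, then
\begin{equation}
I(F)=\frac{I(W)}{12}\,\langle\check F\rangle ,
\end{equation}
where $I(W)\neq0$ is the usual tree-level normalization \cite{B05}.
\end{theorem}

\begin{proof}
The $k$-form part of $F$ is multiplied by $(r\theta)^{11-k}\,\Omega$. Apart from $e^{-\l\bar\l}$, the resulting top form scales as $|\l|^{2(11-k)}$. Since $k\le10$, the integral converges.

A closed $F$ equals $\bQ G$, with $G=\sigma\theta\,(1+\bar\partial\sigma\,\theta)^{-1}F\in\cB$. By Stokes' theorem, $I(\bQ G)$ is the limit of an integral over a small sphere around the tip. The contribution of $G_k$ scales as $|\l|^{2(10-k)}$, so only $k=10$ survives:
\begin{equation}\label{tip}
I(\bQ G)=-\oint_{\l\bar\l=1}g\wedge\Omega,\qquad g=\int d^{16}\theta\;G_{10}.
\end{equation}
Here $g$ has degree $-8$ in $\l$. By Theorem \ref{thmward}(a), $\langle\check F\rangle=\cA(\check G)$, which also depends only on $g$.

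Both expressions vanish when $g$ is $\bar\partial$-exact, by Stokes' theorem and Lemma~\ref{lemcauchy} respectively. They are thus linear functionals on $H^{10}(X,\mathcal O(-8))=H^{10}(X,\omega_X)\simeq\C$. For $F=W$ they take the values $I(W)$ and $12$, which fixes their ratio.
\end{proof}

Equation (\ref{tip}) also identifies $\cA$, up to normalization, with the boundary term of the non-minimal integral at the tip of the cone.

\subsection{Grassmannians and Pure Spinors in Even Dimensions}

On the big cell of $G(k,k+l)$, the Pl\"ucker coordinates are a scale factor times the minors of a $k\times l$ matrix $u_{ij}$. For Cartan pure spinors in $2m$ dimensions, the components are a scale factor times the Pfaffians of an antisymmetric $m\times m$ matrix, with entries $u_{ij}$ for $i<j$. These cones are normal and carry a form $\Omega$. In both cases a valid contour is given by a circle in the scale factor and
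\begin{equation}
|u_{ij}|=\e^{\,ij},\qquad \e\ \text{small}.
\end{equation}

To prove this, order the pairs $(i,j)$ componentwise. By the rearrangement inequality, the leading term of a minor is its antidiagonal. For $a<b<c<d$ we have $ad+bc<ac+bd<ab+cd$, so the leading term of a Pfaffian is the fully nested matching. In both cases the leading monomials correspond exactly to the antichains of the poset of pairs. Degenerations of this type are known from \cite{FFL}.

The polytope $\Delta$ is therefore the chain polytope of the poset. By \cite{Sta}, it has a triangulation with one simplex of unit volume for each linear extension. The vertices of that simplex are the sets of maximal elements of the initial segments. The linear extensions are the standard tableaux of a rectangle, or of a shifted staircase, and their number is $\deg X$ \cite{Hil}. Lemma \ref{lemdeg}(a) applies.

For $G(2,4)$, treated in \cite{GS}, label the patches by the coordinates $(1,x,y,z,w,t)$, with $t=xw-yz$ and the label $0$ for the first. There are two linear extensions, and Theorem \ref{thmtorus} becomes
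\begin{equation}
\int_{G(2,4)}\widehat\psi=\oint\big(\psi_{0xytw}-\psi_{0xztw}\big).
\end{equation}
The contour is any product of circles in $(x,y,z,w)$ with $|xw|<|yz|$.

\subsection{Pure Spinors in Eleven Dimensions}\label{sec11}

The cone $\l\Gamma^m\l=0$ in $\C^{32}$ is singular away from its tip. We use the following known facts \cite{BNchar,Ced,Mov}. The cone is irreducible and Gorenstein, of dimension $23$ and degree $220$, and $\Omega$ has degree $16$. Its singular locus has codimension seven, so it is normal. The degree-$k$ part of $R$ is $\bigoplus_i(0,i,0,0,k-2i)$. In particular $R$ is multiplicity-free under $Spin(11)\times\C^*$, so the cone is a spherical variety.

Alexeev and Brion \cite[\S2]{AB} show that the ring of an affine spherical variety has an $\mathbb N$-filtration, stable under the maximal torus, whose associated graded ring is toric. They also show that such a variety has rational singularities. Lemma \ref{lemdeg}(b) therefore applies, and so do Theorems \ref{thmtorus} and \ref{thmward}.

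It follows that the eleven-dimensional measure is an integral over a single 23-torus. It selects $\l^7\theta^9$, is Lorentz invariant and supersymmetric on closed integrands, and has $\langle W\rangle=220$. The torus is compact and lies in the smooth locus, so no question of convergence arises at either singular stratum. In this example the generators $f_a$ need not be linear, and we have not listed the simplices.

\section{Conclusions}

We have shown that the collated integral on a cone with a toric degeneration is a period over one torus. For ten-dimensional pure spinors this gives an explicit contour of the kind sought in \cite{GS}. The measure uses all sixteen patches, needs no partition of unity, and agrees with the non-minimal integral. Its only BRST anomaly is the residue $\cA$, which no choice of functional can remove.

Our results concern the final integral over the zero modes of $\l$ and $\theta$. We have not shown that $\cA$ vanishes on the correlators that arise at high genus. When it does not, further input, such as the regulator of \cite{BN}, is still needed. For any given integrand, however, the question is now a finite computation on the eleven overlaps (\ref{simplices}).

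\end{document}
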